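\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corl}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Dirac resonances for discontinuous potentials]{Resonances and spectral shift function on all scales for semi-classical Dirac operators with discontinuous potentials}
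\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+V$ be a semi-classical Dirac operator on $\R^3$, with $V=O(\jp x^{-\delta})$, $\delta>3$, analytic near infinity. For smooth $V$, Khochman expressed the derivative of the spectral shift function through the resonances in a fixed domain, up to a term $O(h^{-3})$. We prove this formula with no regularity of $V$ on compact sets. For piecewise Lipschitz electro-magnetic potentials, we show that it holds, with the same error, in discs of any radius $\rho$ between $h$ and a constant, and that such a disc contains $O(\rho h^{-3})$ resonances. Jumps of the potential and critical energy levels are allowed. The main step is a Weyl formula with the optimal remainder $O(h^{-2})$ for these potentials. It holds away from the two thresholds and requires no analyticity.
\end{abstract}
\maketitle

\noindent{\it Keywords:} Dirac operator - Resonances - Spectral shift function - Non-smooth potentials - Sharp Weyl formula - Breit-Wigner approximation.

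\noindent{\it Mathematics classification:} 35B34 - 35P20 - 35P25 - 81Q20.

\section{Introduction}

The derivative of the spectral shift function (SSF) is, up to a regular background, a sum of Lorentzians attached to the resonances. For semi-classical Schr\"odinger operators this was proved by Petkov-Zworski \cite{PZ} and Bruneau-Petkov \cite{BP1}, in connection with the trace formula of Sj\"ostrand \cite{Sj}. Bruneau-Petkov \cite{BP2} also showed that a formula in small domains follows from a bound on the number of eigenvalues of a reference operator in small intervals, and they applied this near critical levels.

For the Dirac operator, Bruneau-Robert \cite{BR} studied the SSF at non-trapping energies. Khochman \cite{Kh} proved the representation formula in a fixed domain for $C^\infty$ matrix potentials which are analytic near infinity. For $C^\infty$ electro-magnetic potentials and non-critical energies, he deduced a Weyl formula, a bound on the number of resonances in small discs and a Breit-Wigner approximation. Later, Kungsman-Melgaard obtained existence results \cite{KM1} and a Poisson formula \cite{KM2} for smooth potentials. Dumant \cite{Du} identified the eigenvalues of the distorted operator with the poles of the resolvent for bounded compactly supported potentials. For smooth matrix Schr\"odinger operators, Assal-Dimassi-Fujii\'e \cite{ADF} proved a sharp Weyl formula for the SSF under a microhyperbolicity condition.

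Sharp Weyl formulae with limited smoothness have been studied mainly for eigenvalue counting functions. Bronstein-Ivrii \cite{BI} and Ivrii \cite{Iv} assume that the first derivatives of the coefficients have a logarithmic modulus of continuity; the second paper also removes the non-criticality condition. For $-h^2\Delta+Q$ on $\R^d$, $d\ge3$, Mikkelsen \cite{Mi} obtains the remainder $O(h^{1-d})$ for $Q\in C^{1,1/2}$. For Lipschitz $Q$ he obtains $O(h^{2/3-d})$, and he expects the sharp estimate to hold in this case too. Much rougher potentials are allowed in the high energy limit (see Frank-Sabin \cite{FS}), but there the potential is a lower order term. We know of no sharp semi-classical result for general Lipschitz potentials.

In this paper we strengthen the representation formula of \cite{Kh} in two ways. First, we remove the smoothness assumption (Sections \ref{sdist} and \ref{srep}). This part adapts the determinant method of \cite{Sj,BP1,Kh}. Secondly, for piecewise Lipschitz electro-magnetic potentials, we prove the formula on all scales down to $h$, with no condition on the classical Hamiltonians (Section \ref{ssmall}). This rests on a sharp Weyl formula (Section \ref{sweyl}), which is the main new step. As a consequence we obtain the estimate expected in \cite{Mi} in dimension three, for potentials which tend rapidly enough to a positive constant.

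The Weyl formula is proved without a propagator. We smooth the potential on a variable scale, as in the rescaling method of \cite{Iv}, and we add an absorbing potential of the size of the smoothing error. A wave is then absorbed before it can be deflected. This gives an accurate description of the resolvent on the diagonal (Appendix A), with errors that can be summed over all smoothing scales.

\section{Statement of the results}

We take the speed of light equal to $1$ and include the charge in the potential. Thus
\[
H_0=-ih\,\alpha\cdot\nabla+m\beta,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\quad m>0,
\]
acts in $L^2(\R^3;\C^4)$, where $\sigma_j$ are the Pauli matrices. We write $\diag(a,b)$ for the matrix with diagonal blocks $aI_2$ and $bI_2$. Let $H=H_1=H_0+V$, where $V$ is measurable, Hermitian and
\begin{equation}\label{decay}
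|V(x)|\le C\jp x^{-\delta},\qquad \delta>3 .
\end{equation}
By Yafaev \cite{Ya}, there is a real function $\xi(\lambda,h)$, unique up to a constant, such that $\jp\lambda^{-4}\xi\in L^1(\R)$ and
\begin{equation}\label{krein}
\tr\big(f(H)-f(H_0)\big)=-\int\xi(\lambda,h)f'(\lambda)\,d\lambda
\end{equation}
for all $f\in C^2(\R)$ with $f^{(j)}=O(\jp\lambda^{-4-j})$, $j\le2$. The sign is that of \cite{Kh}. We use two further assumptions.

\medskip\noindent
${\bf(A_\infty)}$: {\it For some $R_0>0$ and $0<\epsilon<1$, the restriction of $V$ to $|x|>R_0$ extends holomorphically to $\{x\in\C^3:\ |\Im x|<\epsilon|\Re x|,\ |\Re x|>R_0\}$, and \eqref{decay} holds there.}

\medskip\noindent
${\bf(A_L)}$: {\it $V=-\alpha\cdot A+\diag(v_+,v_-)$ with real $A$, $v_\pm$. There is a closed set $\Sigma$, possibly empty, outside which $V$ is locally Lipschitz with $|\nabla V|\le C\jp x^{-\delta}$, and}
\[
\int_{\dist(x,\Sigma)<r}\jp x^{-\delta}\,dx\le Cr,\qquad r>0 .
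\]

For instance, $V$ may jump across finitely many compact Lipschitz surfaces. By the Cauchy inequalities, the electro-magnetic potentials of \cite{Kh} satisfy ${\bf(A_L)}$ with $\Sigma=\emptyset$.

Under ${\bf(A_\infty)}$, fix $\theta_0$ with $\Im\theta_0>0$ and $|\theta_0|<\epsilon/\sqrt{1+\epsilon^2}$, and put
\[
\cS=\{z\in\C:\ \Re z>m,\ \arg(z-m)+\arg(z+m)>-2\arg(1+\theta_0)\}.
\]
The set $\Res(H)$ of resonances in $\cS$ is defined in Section \ref{sdist}. Resonances are repeated according to their algebraic multiplicity. We set
\[
P_w(\lambda)=\frac{-\Im w}{\pi|\lambda-w|^2}\quad\text{if }\Im w<0,\qquad P_w=\delta_w\quad\text{if }w\in\R .
\]

\begin{thm}[\bf Representation formula]\label{trep}
Assume \eqref{decay} and ${\bf(A_\infty)}$.
\begin{itemize}
\item[(i)] Let $W\Subset\Omega\Subset\cS$ be open sets. For small $h$ we have $\#(\Res(H)\cap\Omega)\le Ch^{-3}$ and
\begin{equation}\label{rep}
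\xi'(\lambda,h)=\frac1\pi\Im g(\lambda,h)+\sum_{w\in\Res(H)\cap\Omega}P_w(\lambda)\qquad\text{on }W\cap\R,
\end{equation}
where $g(\cdot,h)$ is holomorphic in $\Omega$ and $|g|\le Ch^{-3}$ in $W$.
\item[(ii)] Assume also ${\bf(A_L)}$. Let $I\subset\,]m,\infty[$ be any compact interval and let $\varepsilon>0$. There are $C,\rho_0,h_0>0$ such that, for $h\le h_0$, $E\in I$ and $\varepsilon h\le\rho\le\rho_0$,
\begin{equation}\label{count}
\#\{w\in\Res(H):\ |w-E|<2\rho\}\le C\rho h^{-3},
\end{equation}
\begin{equation}\label{reploc}
\xi'(\lambda,h)=\frac1\pi\Im g_{E,\rho}(\lambda,h)+\sum_{\substack{w\in\Res(H)\\ |w-E|<2\rho}}P_w(\lambda)\qquad\text{on }]E-\rho,E+\rho[,
\end{equation}
where $g_{E,\rho}(\cdot,h)$ is holomorphic and bounded by $Ch^{-3}$ in the disc $|z-E|<\rho$.
\end{itemize}
\end{thm}

For $V\in C^\infty$, part (i) is the main theorem of \cite{Kh}. For $\rho=h$, part (ii) is a Breit-Wigner approximation involving only $O(h^{-2})$ resonances. Energies below $-m$ are treated by conjugating $H$ with $\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$, which changes $H_0$ into $-H_0$ and preserves our assumptions.

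Let $n(a,b)=\operatorname{sgn}(a)\,(ab)_+^{3/2}$ and
\[
\cW(\lambda)=\frac1{3\pi^2}\int_{\R^3}\big[n(\lambda-m-v_+,\lambda+m-v_-)-n(\lambda-m,\lambda+m)\big]dx .
\]
The function $n$ is $C^1$, and it is smooth where $ab\neq0$. Hence $\cW$ is $C^1$ on $\R\setminus\{\pm m\}$.

\begin{thm}[\bf Weyl formula]\label{tweyl}
Assume \eqref{decay} and ${\bf(A_L)}$, and let $J\subset\R\setminus\{\pm m\}$ be compact. There is $C$ such that, for small $h$ and almost all $\lambda,\lambda_1\in J$,
\[
\big|\xi(\lambda,h)-\xi(\lambda_1,h)-h^{-3}\big(\cW(\lambda)-\cW(\lambda_1)\big)\big|\le Ch^{-2}.
\]
\end{thm}

In \cite{Kh} this is proved when $V$ is smooth and analytic near infinity, $|v_+-v_-|<2m$, and $\lambda,\lambda_1$ are non-critical and not separated by a threshold. None of these conditions is needed here. The thresholds $\pm m$ themselves remain excluded.

\begin{corl}\label{cschr}
Let $Q$ be a real function on $\R^3$ and let $Q_\infty>0$. If $(Q-Q_\infty)I_4$ satisfies \eqref{decay} and ${\bf(A_L)}$, then the number of negative eigenvalues of $-h^2\Delta+Q$ is
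\[
\frac1{6\pi^2h^3}\int Q_-^{3/2}\,dx+O(h^{-2}).
\]
\end{corl}

The remainder in Theorem \ref{tweyl} is optimal, and Theorem \ref{trep}(ii) fails for general Hermitian potentials, even smooth ones (see Remarks \ref{rsharp} and \ref{rmatrix}).

\section{Distortion and definition of resonances}\label{sdist}

We denote by $H^1_h$ the semi-classical Sobolev space and by $\|\cdot\|_p$ the Schatten norms. For the standard facts on these norms and on regularized determinants, see \cite{Si}. An operator $G$ is called \emph{regular} if $\jp x^aG\jp x^{-a}=O(1):L^2\to H^1_h$ for every $a\in\R$. Suppose that $Q$ is a first order semi-classical operator with bounded coefficients and that $Q^{-1}=O(1):L^2\to H_h^1$. Then $Q^{-1}$ is regular, because $\jp{\varepsilon x}^aQ\jp{\varepsilon x}^{-a}=Q+O(\varepsilon h)$.

\begin{lem}\label{ltrace}
A product of at least four regular operators and of bounded multiplication operators, one of which is $O(\jp x^{-\delta})$, has trace norm $O(h^{-3})$.
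\end{lem}
\begin{proof}
Commute the weight through the product, so that four of the regular factors are each preceded by $\jp x^{-\delta/4}$. The Kato-Seiler-Simon inequality gives $\|\jp x^{-\delta/4}\jp{hD}^{-1}\|_4=O(h^{-3/4})$, and H\"older's inequality concludes the proof.
\end{proof}

Assume ${\bf(A_\infty)}$. Choose a simply connected domain $\Omega'$ with $\Omega\Subset\Omega'\Subset\cS$ and a disc $\Omega_+\Subset\Omega'\cap\{\Im z>0\}$. Let $\chi_0$ be smooth and non-decreasing, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. For large $R$ put
\[
\chi(x)=\chi_0\Big(\frac{\log|x|}{\log R}\Big),\qquad \phi_\theta(x)=(1+\theta\chi(x))x .
\]
For small real $\theta$ and $j=0,1$, let $H_{j,\theta}$ be the conjugate of $H_j$ by the unitary map $u\mapsto(\det\phi_\theta')^{1/2}u\circ\phi_\theta$. We have $\phi_\theta(x)=x$ for $|x|\le R$, and $|x||\nabla\chi|=O(1/\log R)$. Hence the coefficients of $H_{j,\theta}$ extend holomorphically in $\theta$ to a neighborhood of the segment $[0,\theta_0]$. Let $\psi\in C_0^\infty(\R^3;[0,1])$ equal $1$ for $|x|\le R^2$, and fix $M_0>0$ with $\Im z+M_0\geq1$ on $\Omega'$.

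\begin{lem}\label{linv}
If $R$ is large and then $h$ is small, the following inverses exist and are uniformly regular:
\begin{itemize}
\item[(a)] $\widehat G_j(z)=(H_{j,\theta_0}-iM_0\psi-z)^{-1}$, for $z\in\Omega'$;
\item[(b)] $(H_{j,\theta}-z)^{-1}$, for $z\in\Omega_+$ and $\theta$ near $[0,\theta_0]$.
\end{itemize}
\end{lem}
\begin{proof}
Let $Q$ be the operator to be inverted. We prove that $\|u\|_{H^1_h}\le C\|Qu\|$. If $u$ is supported in $|x|<R$, this follows from $-\Im\jp{Qu,u}\ge c\|u\|^2$ and $\|u\|_{H^1_h}\le C(\|Qu\|+\|u\|)$.

In $|x|>R/2$, up to errors in the coefficients which tend to $0$ as $R\to\infty$, the operator $Q$ has the symbol
\[
\frac{\alpha\cdot p}{1+\theta\chi}+m\beta-z',
\]
where $z'=z+iM_0\psi$ in case (a) and $z'=z$ in case (b). At each point, either $\Im z'\ge c>0$, or $\chi=1$, $\theta=\theta_0$ and $z'$ lies in a compact subset of $\cS$. Here we use that $\cS+it\subset\cS$ for $t\ge0$. In both situations
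\[
\big||p|^2(1+\theta\chi)^{-2}+m^2-z'^2\big|\ge c\jp p^2 .
\]
So the inverse of the symbol is $O(\jp p^{-1})$, uniformly in $R$. Cover $|x|>R/2$ by finitely many open sets, one of them a neighborhood of infinity, on which $\chi$ and $\psi$ are almost constant. Comparison with a constant coefficient operator gives the estimate for $u$ supported in one of these sets.

A partition of unity now gives the estimate for all $u$, since the commutators are $O(h)$. The same argument applies to the adjoint, whose domain is $H^1$ by ellipticity.
\end{proof}

Put $K_j(z)=iM_0\psi\widehat G_j(z)$. Then $\|K_j\|_4^4=O(h^{-3})$ and
\begin{equation}\label{fact}
H_{j,\theta_0}-z=(1+K_j(z))\,\widehat G_j(z)^{-1}.
\end{equation}
By Lemma \ref{linv}(b) and the analytic Fredholm theorem, $H_{j,\theta_0}$ has discrete spectrum in $\Omega'$.

\begin{defi}
The resonances of $H$ in $\Omega'$ are the eigenvalues of $H_{1,\theta_0}$ in $\Omega'$, counted with their algebraic multiplicities.
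\end{defi}

Our distortion belongs to the class used in \cite{Kh}, so for smooth $V$ we recover the resonances defined there. Formula \eqref{sigma} below shows that they do not depend on the choices made. We shall use that $H_{0,\theta_0}$ has no spectrum in $\cS$ (\cite[Section 4]{Kh}, \cite[Section 2]{Du}).

\section{Representation formula in a fixed domain}\label{srep}

\begin{proof}[Proof of Theorem \ref{trep}(i)]
For $\Im z>0$ let
\[
\sigma(z)=\tr\big(r_z(H_1)-r_z(H_0)\big),\qquad r_z(\mu)=\frac{(z^2+1)^2}{(\mu^2+1)^2(\mu-z)} .
\]
The difference $r_z(\mu)-(\mu-z)^{-1}$ is a cubic polynomial in $z$ with real coefficients. Hence \eqref{krein} gives $\xi'=\pi^{-1}\Im\sigma(\cdot+i0)$ in the sense of distributions, and
\[
\sigma^{(4)}(z)=24\tr\big((H_1-z)^{-5}-(H_0-z)^{-5}\big).
\]
Let $z\in\Omega_+$. By Lemmas \ref{ltrace} and \ref{linv}(b), the same trace formed with $H_{j,\theta}$ is holomorphic in $\theta$ near $[0,\theta_0]$. It is constant for small real $\theta$. Therefore $\sigma^{(4)}=\tr\p_z^4(G_1-G_0)$, where $G_j=(H_{j,\theta_0}-z)^{-1}$.

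Let $D_j(z)=\det_4(1+K_j(z))$. From \eqref{fact} and $K_j'=K_j\widehat G_j$ we get
\[
G_j=\widehat G_j(1-K_j+K_j^2-K_j^3)+G_jK_j^4,\qquad D_j'/D_j=-\tr(G_jK_j^4).
\]
Taking residues, we see that the zeros of $D_1$ are the resonances, with multiplicities, and that $D_0$ has no zeros. Put $g_0=\sigma+D_1'/D_1-D_0'/D_0$. Then
\[
g_0^{(4)}=\tr\Big[\p_z^4\big(\widehat G_j(1-K_j+K_j^2-K_j^3)\big)\Big]_{j=0}^{j=1}.
\]
By Lemma \ref{ltrace} and the resolvent identity, the right side is holomorphic and $O(h^{-3})$ in all of $\Omega'$. By the same lemma, $g_0=O(h^{-3})$ in $\Omega_+$. Integrating four times, we find that $g_0$ extends holomorphically to $\Omega'$ and is $O(h^{-3})$ on compact subsets.

We have $|D_j|\le\exp(C\|K_j\|_4^4)\le e^{Ch^{-3}}$ in $\Omega'$. In $\Omega_+$, the operator $(1+K_j)^{-1}=1-iM_0\psi G_j$ is uniformly bounded. So the eigenvalues of $K_j$ stay away from $-1$, and $|D_j|\ge e^{-Ch^{-3}}$ there. By the inequalities of Jensen and Borel-Carath\'eodory (see \cite{Sj}, \cite[Sections 5 and 6]{Kh}), these two bounds imply that $D_j$ has $O(h^{-3})$ zeros $w$ in $\Omega$ and that $D_j'/D_j-\sum_w(z-w)^{-1}=O(h^{-3})$ in $W$. Thus
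\begin{equation}\label{sigma}
\sigma(z)=g(z,h)+\sum_{w\in\Res(H)\cap\Omega}\frac1{w-z},
\end{equation}
with $g$ as in the statement. Since $\sigma$ is holomorphic in the upper half-plane, all resonances satisfy $\Im w\le0$. Taking boundary values of the imaginary part gives \eqref{rep}.
\end{proof}

\section{Weyl asymptotics}\label{sweyl}

In this section we assume only \eqref{decay} and ${\bf(A_L)}$. Write $D=-i\nabla$ and $H_U=\alpha\cdot D+m\beta+U$. By a dilation, $H$ is unitarily equivalent to $H_{V^h}$, where $V^h(x)=V(hx)$. In this section $H_0$ stands for $\alpha\cdot D+m\beta$. We take
\[
z=\lambda+i\eta,\qquad\lambda\in J,\quad0<\eta\le1 .
\]
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $h$, $\lambda$, $\eta$, or on the parameters $t$ and $\tau$ below.

\subsection{A logarithmic trace}
Let $\cE$ be the complex span of $I_4,\beta,\alpha_1,\alpha_2,\alpha_3$. For a large fixed $M$, let $\cU$ be the convex set of potentials
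\[
U=-\alpha\cdot A+\diag(u_+,u_-)-iq,\qquad A,\ u_\pm\text{ real},\quad q\ge0,\quad|U|\le M .
\]
We fix $\Lambda$, large compared with $M$, $m$ and $\max_J|\lambda|$, such that for all $U\in\cU$
\begin{equation}\label{kernel}
|(H_U-z')^{-1}(x,y)|\lesssim\Phi(x-y),\qquad\Phi(x)=|x|^{-2}e^{-|x|},
\end{equation}
whenever $|\Im z'|\ge\Lambda$ and $|z'|\le4\Lambda$. This is possible by the Neumann series. Indeed, the free kernel is bounded by $C|x|^{-2}e^{-\Lambda|x|/2}$ with $C$ independent of $\Lambda$, and the convolution of this function with $\Phi$ is at most $C'\Lambda^{-1}\Phi$. Note that $e^{|x|/2}\Phi\in L^1\cap L^{4/3}$.

Put
\[
z_0=z,\quad z_1=z+(1+i)\Lambda,\quad z_2=z+2i\Lambda,\quad z_3=z+(i-1)\Lambda,\quad z_4=z+i\Lambda,
\]
and $c_0=\dots=c_3=1$, $c_4=-4$. For $\Im\mu\le0$ define, with the principal logarithm,
\[
F(\mu)=\Log\Big(1-\frac{\Lambda^4}{(\mu-z_4)^4}\Big),\qquad\text{so that}\quad
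F'(\mu)=\sum_{j=0}^4\frac{c_j}{\mu-z_j}=\frac{4\Lambda^4}{\prod_{j=0}^4(\mu-z_j)} .
\]
Since $\|(H_U-z_4)^{-1}\|\le(\Lambda+\eta)^{-1}$, the operator $F(H_U)$ is given by a convergent power series. For $U\in\cU$ with $\jp x^\delta U$ bounded, let
\[
\cF(U)=\tr\big(F(H_U)-F(H_0)\big),
\]
\[
\cF_{cl}(U)=\iint\tr\big(F(\alpha\cdot p+m\beta+U(x))-F(\alpha\cdot p+m\beta)\big)\frac{dp\,dx}{(2\pi)^3},
\]
and $\mathcal R=\cF-\cF_{cl}$. Our aim is to show that $\Im\mathcal R(V^h)=O(h^{-2})$ as $\eta\to0$.

By Lemma \ref{ltrace}, the series can be differentiated in trace norm. This gives $\cF'(U)Y=\tr(YF'(H_U))$ when $\jp x^\delta Y$ is bounded. If $U$ is smooth with bounded derivatives, then $F'(H_U)$ has a continuous kernel and
\begin{equation}\label{deriv}
\mathcal R'(U)Y=\int\tr\Big(Y(x)\big[F'(H_U)(x,x)-F'(H_{U(x)})(x,x)\big]\Big)dx .
\end{equation}
Here $H_{U(x)}$ is the operator with the constant potential $U(x)$.

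\subsection{Absorbing potentials}
We have $H_U-z=\alpha\cdot(D-A)-\diag(a,b)$, where
\[
a=z-m-u_++iq,\qquad b=z+m-u_-+iq .
\]
The size of the local momentum is $\kappa=|ab|^{1/2}\ge q$. We call $U$ \emph{$\tau$-admissible} if it is smooth and
\begin{equation}\label{adm}
|\p^\nu U|\le C_\nu(\kappa/\tau)^{|\nu|}q,\qquad\nu\ne0,
\end{equation}
for a fixed family of constants $C_\nu$.

The \emph{mean value} of a function at $x_0$ is the limit, if it exists, of its averages against a smooth radial approximate identity centered at $x_0$. The following result is proved in Appendix A.

\begin{prop}\label{pkey}
Let $P=\alpha\cdot(D-A)-\diag(a,b)$, where $a,b,A$ are smooth and bounded with all their derivatives, and $A$ is real. Suppose that $|a|,|b|\le C$ and that $\Im a=\Im b=q$ with $\inf q>0$. Put $\kappa=|ab|^{1/2}$ and $B=\operatorname{curl}A$, and assume
\begin{equation}\label{hyp}
|\p^\nu(\nabla a,\nabla b,B)|\le C_\nu(\kappa/\tau)^{|\nu|+1}q\qquad\text{for all }\nu .
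\end{equation}
There is $\tau_0$, depending only on these constants, such that the following holds for $\tau\ge\tau_0$, $x_0\in\R^3$ and $G=P^{-1}\delta_{x_0}$.
\begin{itemize}
\item[(a)] Choose the gauge so that $(x-x_0)\cdot A(x)=0$ near $x_0$. Let $G^0$ be defined as $G$, with the coefficients frozen at $x_0$. Then $G-G^0$ has a mean value $\mathfrak m$ at $x_0$, and
\[
|\tr(Y\mathfrak m)|\lesssim|Y|\,\kappa(x_0)\,\tau^{-3/2},\qquad Y\in\cE .
\]
\item[(b)] We have $G=G^\flat+G^\sharp$ with $\|q^{1/2}G^\flat\|_{L^{4/3}}+\|q^{1/2}G^\sharp\|_{L^2}\le C_\tau\,\kappa(x_0)^{1/2}$, where $C_\tau$ is bounded for bounded $\tau$.
\end{itemize}
The bounds do not depend on $\inf q$.
\end{prop}

It is essential that the exponent $3/2$ exceeds $1$. With $\tau^{-1}$ in (a), we would lose a factor $|\log h|$ in Theorem \ref{tweyl}. Below, $\tau_0$ is a sufficiently large constant.

\begin{lem}\label{lfirst}
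If $U$ is $\tau$-admissible, $\tau\ge\tau_0$, and $Y$ takes values in $\cE$, then
\[
|\mathcal R'(U)Y|\lesssim\tau^{-3/2}\int\kappa|Y|\,dx .
\]
\end{lem}
\begin{proof}
Fix $x_0$. The bracket in \eqref{deriv} is gauge invariant. So at $x_0$ it equals $\sum c_j\mathfrak m_j$, where $\mathfrak m_j$ is the mean value in Proposition \ref{pkey}(a) for $P=H_U-z_j$. The proposition, with $q+\eta$ in place of $q$, gives the required bound for $j=0$.

Let $j\geq1$ and $s=c\tau/\kappa(x_0)$ with $c$ small. By \eqref{adm}, $|\nabla\kappa^{-1}|\lesssim\tau^{-1}$. Hence $\kappa\asymp\kappa(x_0)$ and $|\p^\nu U|\lesssim s^{-|\nu|}$ for $|x-x_0|\le s$. Let $\chi$ be a cut-off supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Put
\[
\widetilde U=U(x_0)+\chi\big((x-x_0)/s\big)\,(U-U(x_0))\in\cU .
\]
By \eqref{kernel} and the resolvent identity, replacing $U$ by $\widetilde U$ changes $\mathfrak m_j$ by $O(e^{-s/4})$. For $H_{\widetilde U}-z_j$, the absorption and the local momentum are both $\asymp1$. So Proposition \ref{pkey} applies with $s$ in place of $\tau$, and
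\[
|\tr(Y\mathfrak m_j)|\lesssim|Y|s^{-3/2}\lesssim|Y|\,\kappa(x_0)\,\tau^{-3/2}.\qedhere
\]
\end{proof}

The next lemma replaces the Tauberian theorem. It uses only the boundedness of $\Im\Log$, in the spirit of the known bounds of the SSF by Schatten norms (see \cite{So}).

\begin{lem}\label{ltaub}
Let $U$ be $\tau$-admissible, with $\tau_0\le\tau\le2\tau_0$ and $q>0$. Let $Y$ be measurable, with $U+Y\in\cU$ and $|Y|\lesssim q$. Then
\[
|\Im(\mathcal R(U+Y)-\mathcal R(U))|\lesssim\cI:=\int\kappa q\,dx .
\]
\end{lem}
\begin{proof}
Note that $\int q^2\le\cI$. Put
\[
G_j=(H_U-z_j)^{-1},\qquad S_j=G_j-G_4=(z_j-z_4)G_4G_j,
\]
and write $[K]=q^{1/2}Kq^{1/2}$ for an operator $K$.

$\bullet$ We first show that
\begin{equation}\label{schatten}
\|[G_j]\|\le1,\qquad\|[S_j]\|_2^2\lesssim\cI,\qquad\|[G_j]\|_4^4\lesssim\cI .
\end{equation}
The first bound follows from $\|q^{1/2}u\|^2\le-\Im\jp{(H_U-z_j)u,u}$. For $j\ge1$, the Kato-Seiler-Simon inequality gives $\|q^{1/2}G_j\|_4^4+\|G_jq^{1/2}\|_4^4\lesssim\int q^2$. This proves the other two bounds for $j\geq1$.

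Since $\tau_0$ is large, $|\nabla\log q|\le1/2$. With $\Phi_1=e^{|x|/2}\Phi$, we deduce from \eqref{kernel} that
\begin{equation}\label{k2}
|(q^{1/2}G_4q^{-1/2})(x,y)|\lesssim\Phi_1(x-y),\qquad|[G_4](x,y)|\lesssim q(x)\Phi_1(x-y).
\end{equation}
By Young's inequality, $q^{1/2}G_4q^{-1/2}$ maps $L^{4/3}+L^2$ boundedly into $L^2$. Proposition \ref{pkey}(b) then gives $\|q^{1/2}S_0\delta_x\|_{L^2}^2\lesssim\kappa(x)$. Integration against $q(x)\,dx$ yields $\|[S_0]\|_2^2\lesssim\cI$. Finally $\|[S_0]\|_4^4\le4\|[S_0]\|_2^2$, which completes the proof of \eqref{schatten}.

$\bullet$ Let $\varphi(t)=\cF(U+tY)$ for $0\le t\le1$. The operators $1+tYG_j$ are invertible because $U+tY\in\cU$. For $l\ge1$,
\[
\varphi^{(l)}(t)=(-1)^{l-1}(l-1)!\,\tr\sum_jc_j\big(YG_j(1+tYG_j)^{-1}\big)^l .
\]
For $l=4$ each term is of trace class. Taylor's formula and Lidskii's theorem give
\[
\varphi(1)-\sum_{l\le3}\frac{\varphi^{(l)}(0)}{l!}
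=\sum_jc_j\sum_\mu\Big(\Log(1+\mu)-\mu+\frac{\mu^2}2-\frac{\mu^3}3\Big),
\]
where $\mu$ runs over the eigenvalues of $YG_j$. The logarithm is the principal one, since $1+t\mu\neq0$ on $[0,1]$. So the imaginary part of each term is $O(|\mu|^4)$, even when $\mu$ is close to $-1$. The non-zero $\mu$ are the eigenvalues of $q^{-1}Y[G_j]$. By Weyl's inequality and \eqref{schatten}, the imaginary part of the sum is $O(\cI)$.

$\bullet$ For $l=2,3$, expand $\sum_jc_j(YG_4+YS_j)^l$. The terms without $S_j$ cancel, since $\sum c_j=0$. The terms with at least two factors $S_j$ have trace $O(\cI)$ by \eqref{schatten}. For the remaining terms, we use $\sum_{j\le3}(z_j-z_4)=0$ to write
\[
\sum_jc_jS_j=G_4S,\qquad S=\sum_{j\le3}(z_j-z_4)G_j=\sum_{j\le3}(z_j-z_4)S_j .
\]
Their total trace is therefore $l\tr((YG_4)^lS)$, and
\[
|\tr((YG_4)^lS)|\le\|q^{-1/2}(YG_4)^lq^{-1/2}\|_2\,\|[S]\|_2\lesssim\cI .
\]
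Indeed, by \eqref{k2} the first operator has a kernel bounded by $Cq(x)\Phi_1^{*l}(x-y)$, and $\Phi_1^{*l}\in L^2$. We have shown that $\Im(\varphi(1)-\varphi(0)-\varphi'(0))=O(\cI)$.

$\bullet$ Let $\varphi_{cl}(t)=\cF_{cl}(U+tY)$. For constant $a,b$ and $A=0$, the resolvent kernel is
\[
(\alpha\cdot D+\diag(b,a))\frac{e^{ik|x|}}{4\pi|x|},\qquad k=\sqrt a\sqrt b .
\]
A constant $A$ is removed by a change of gauge. Taking mean values at $0$, we obtain
\[
\varphi_{cl}'(t)=\frac i{4\pi}\int\sum_jc_jk_j\tr\big(Y\diag(b_j,a_j)\big)dx,
\]
where $a_j,b_j,k_j$ correspond to $U(x)+tY(x)$ and $z_j$. The term $j=0$ is $O(\kappa q)$, since $|a_0|\lesssim|a|$ and $|b_0|\lesssim|b|$. The other terms vary by $O(q^2)$ when $t$ runs over $[0,1]$. Hence $\varphi_{cl}(1)-\varphi_{cl}(0)-\varphi_{cl}'(0)=O(\cI)$. Finally, $\varphi'(0)-\varphi_{cl}'(0)=O(\cI)$ by Lemma \ref{lfirst}.
\end{proof}

\subsection{Approximation of the potential}
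Here we work in the original variable $x$. Let $d(x)=\min(1,\dist(x,\Sigma))$ and, for $0<t\le1$,
\[
\Theta_t(x)=\jp x^{-\delta}\Big(1+\frac t{(t+d(x))^2}\Big).
\]
A dyadic decomposition in $d$ and ${\bf(A_L)}$ show that $\int\Theta_t\,dx\lesssim1$. Define positive functions $\omega_t,\kappa_t,\ell_t$ by
\begin{equation}\label{omega}
\omega_t\kappa_t=t\Theta_t,\qquad
\kappa_t=|\lambda-m-v_++i\omega_t|^{1/2}\,|\lambda+m-v_-+i\omega_t|^{1/2},\qquad
\ell_t=\frac t{\kappa_t}=\frac{\omega_t}{\Theta_t}.
\end{equation}
Since $\kappa_t$ increases with $\omega_t$, these equations have a unique solution. For the same reason, any number which solves the first equation up to a bounded factor is $\asymp\omega_t$. In particular $\omega_{2t}\asymp\omega_t$ and $\kappa_{2t}\asymp\kappa_t$.

\begin{lem}\label{lapprox}
We have $\omega_t\lesssim\jp x^{-\delta}\lesssim\omega_1$ and $\kappa_t\lesssim1$. If $M$ is large enough, there are smooth potentials $U_t\in\cU$, with absorptions $q_t$, such that
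\begin{equation}\label{approx}
q_t\asymp\omega_t,\qquad|U_t-V|\lesssim\omega_t,\qquad|\p^\nu U_t|\le C_\nu\ell_t^{-|\nu|}\omega_t\quad(\nu\ne0).
\end{equation}
\end{lem}
\begin{proof}
Since $\omega_t\le\kappa_t$, we have $\omega_t^2\le t\Theta_t\le2\jp x^{-\delta}$. So $\omega_t$ and $\kappa_t$ are bounded, and $\omega_1\gtrsim\jp x^{-\delta}$. Because $\pm m\notin J$, we have $\kappa_t\gtrsim1$ outside a fixed ball. There $\omega_t\lesssim\jp x^{-\delta}$ and $\ell_t\lesssim t$. Inside this ball, $\ell_t^2\le t/\Theta_t\lesssim(t+d)^2$. Thus $c\ell_t\le(t+d)/4$ everywhere, for some $c>0$.

Let $|y-x|\le c\ell_t(x)$. Then $\Theta_t(y)\asymp\Theta_t(x)$, and we claim that
\begin{equation}\label{osc}
|V(y)-V(x)|\lesssim\omega_t(x).
\end{equation}
If $d(x)\ge t$, the segment $[x,y]$ avoids $\Sigma$, and the left side is $\lesssim\ell_t\jp x^{-\delta}\le\omega_t$. If $d(x)<t$, then $\omega_t(x)\gtrsim t\Theta_t(x)\gtrsim\jp x^{-\delta}$, and \eqref{osc} follows from \eqref{decay}.

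By \eqref{osc}, $\omega_t(x)$ solves \eqref{omega} at the point $y$ up to a bounded factor. Hence $\omega_t(y)\asymp\omega_t(x)$ and $\ell_t(y)\asymp\ell_t(x)$, that is, $\ell_t$ is slowly varying. By \cite[Theorem 1.4.10]{Ho}, there is a partition of unity $\psi_i\geq0$, subordinate to balls $B(x_i,c\ell_t(x_i))$ with bounded overlap, such that $|\p^\nu\psi_i|\le C_\nu\ell_t(x_i)^{-|\nu|}$. The potential
\[
U_t=\sum_i\psi_i\,\big(V(x_i)-i\omega_t(x_i)\big)
\]
satisfies \eqref{approx}, by \eqref{osc} and because $\sum_i\p^\nu\psi_i=0$ for $\nu\neq0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{tweyl}]
Put $U_t^h(x)=U_t(hx)$, and let $t_*$ be the power of $2$ in $[\tau_0h,2\tau_0h[$. We join $0$ to $V^h$ by the polygonal path
\[
0,\quad U^h_1,\quad U^h_{1/2},\quad U^h_{1/4},\ \dots,\quad U^h_{t_*},\quad V^h .
\]

On the first segment we have $|U|\lesssim q$. Hence $|a|\gtrsim|\lambda-m|$, $|b|\gtrsim|\lambda+m|$ and $\kappa\asymp1$. The potentials on this segment are therefore $h^{-1}$-admissible, and Lemma \ref{lfirst} gives $|\mathcal R(U_1^h)|\lesssim h^{3/2}h^{-3}$.

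Every convex combination of $U_t$ and $U_{2t}$ satisfies \eqref{approx}. Its local momentum increases with $\eta$ and is $\asymp\kappa_t$ at $\eta=0$. After dilation, it is therefore $(t/h)$-admissible. Since $\int\kappa_t\omega_t\,dx\lesssim t$, Lemma \ref{lfirst} and dominated convergence give
\[
\limsup_{\eta\to0}|\mathcal R(U^h_t)-\mathcal R(U^h_{2t})|\lesssim(h/t)^{3/2}\,t\,h^{-3}=(h/t)^{1/2}h^{-2}.
\]
The sum of these bounds over the dyadic values $t\ge t_*$ is $O(h^{-2})$.

On the last segment we use Lemma \ref{ltaub}, where $\lim_{\eta\to0}\cI\lesssim t_*h^{-3}\lesssim h^{-2}$. Altogether,
\begin{equation}\label{imR}
\limsup_{\eta\to0}|\Im\mathcal R(V^h)|\lesssim h^{-2}.
\end{equation}

Put $e=\xi-h^{-3}\cW$. The eigenvalues $\mu$ of $\alpha\cdot p+m\beta+V(x)$ are double and solve $|p-A|^2=(\mu-m-v_+)(\mu+m-v_-)$. Hence the phase space analogue of \eqref{krein} holds with $h^{-3}\cW$ in place of $\xi$. In particular $\mathcal R(V^h)=-\int eF'$. The pole $z_0$ contributes a Poisson integral of $e$ to the imaginary part. So \eqref{imR} gives, at every Lebesgue point $\lambda\in J$ of $e$,
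\begin{equation}\label{conv}
\pi e(\lambda)+e_1(\lambda)=O(h^{-2}),\qquad e_1(\lambda)=\int e(\mu)\Gamma(\mu-\lambda)\,d\mu,
\end{equation}
where $\Gamma(\mu)=\Im\sum_{j\ge1}c_j(\mu-z_j+z)^{-1}$. The function $\Gamma$ is rational and independent of $z$. Its poles are the points $z_j-z$, $j\geq1$, and their conjugates. It is $O(\mu^{-5})$ at infinity, by the product formula for $F'$.

It remains to prove that $e_1'=O(h^{-2})$ on the convex hull of $J$. Let $f=\Gamma(\cdot-\lambda)$. By \eqref{krein} and differentiation in the coupling constant,
\[
e_1'(\lambda)=\int_0^1\!\!\int\tr\Big(V^h(x)\big[f'(H_{tV^h})(x,x)-f'(H_{tV^h(x)})(x,x)\big]\Big)dx\,dt .
\]
Here $f'(H_U)$ is a linear combination of products of at least five resolvents satisfying \eqref{kernel}. Its diagonal values are thus given by absolutely convergent integrals. By the resolvent identity, the bracket is bounded by
\[
C\int\Psi(y)\,|V^h(x+y)-V^h(x)|\,dy,
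\]
where $\Psi$ is a finite sum of products $\Phi^{*i}\Phi^{*j}$ with $i,j\ge1$ and $i+j\ge6$. Young's inequality gives $\int|y|\Psi(y)\,dy<\infty$. Moreover
\[
\int|V(x+y)-V(x)|\,dx\lesssim|y| .
\]
For $|y|\le1$ this follows from ${\bf(A_L)}$, by treating separately the points with $\dist(x,\Sigma)\le|y|$. For $|y|>1$ it follows from \eqref{decay}. After dilation, the right side becomes $h^{-2}|y|$. So $e_1'=O(h^{-2})$, and \eqref{conv} gives $e(\lambda)-e(\lambda_1)=O(h^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cschr}]
Take $A=0$, $v_-=0$, $\lambda=(m^2-Q_\infty)^{1/2}$ and $v_+=(Q-Q_\infty)/(\lambda+m)$, with $m$ so large that $m+v_+\ge1$. Eliminating the lower components, we see that for $|\mu|<m$ the dimension of $\ker(H-\mu)$ is twice that of the kernel of the scalar operator
\begin{equation}\label{scalar}
-(\mu+m)^{-1}h^2\Delta+m+v_+-\mu .
\end{equation}
This operator is positive at $\mu=0$ and strictly decreasing in $\mu$. At $\mu=\lambda$ it equals $(-h^2\Delta+Q)/(\lambda+m)$. So the number of eigenvalues of $H$ in $]0,\lambda[$ is twice the number to be computed. In the gap, $\xi$ counts the eigenvalues of $H$; it is monotone and $\cW$ is continuous, so Theorem \ref{tweyl} applies at every point. Finally, $\cW(0)=0$ and $\cW(\lambda)=(3\pi^2)^{-1}\int Q_-^{3/2}$.
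\end{proof}

\section{Resonances in small domains}\label{ssmall}

We pass from the Weyl formula to small discs by the harmonic measure argument of \cite{PZ,BP1,BP2}.

\begin{proof}[Proof of Theorem \ref{trep}(ii)]
Choose $\rho_0$ and $W\Subset\Omega\Subset\cS$ so that $W$ contains the $3\rho_0$-neighborhood of $I$. Consider the positive measure $\nu=\sum_{w\in\Res(H)\cap\Omega}P_w$. By \eqref{rep}, Theorem \ref{tweyl} and the local Lipschitz continuity of $\cW$,
\begin{equation}\label{mass}
\nu([E-2\rho,E+2\rho])\le C(\rho h^{-3}+h^{-2})\le C'\rho h^{-3}.
\end{equation}
If $|w-E|<2\rho$, this interval is seen from $w$ under an angle at least $\pi/2$. Its $P_w$-measure is then at least $1/2$, and \eqref{count} follows.

Formula \eqref{reploc} holds with
\[
g_{E,\rho}(z,h)=g(z,h)+i\sum_{\substack{w\in\Res(H)\cap\Omega\\|w-E|\ge2\rho}}\frac{|\Im w|}{(z-w)(z-\bar w)} .
\]
Let $|z-E|<\rho$ and $\lambda\in[E-\rho,E+\rho]$. For $w$ in this sum, $|z-w|$ and $|z-\bar w|$ are at least $|\lambda-w|/3$. So the corresponding term is bounded by $9\pi P_w(\lambda)$. Averaging over $\lambda$ and using \eqref{mass}, we find that the sum is $O(h^{-3})$.
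\end{proof}

\begin{rem}\label{rsharp}\rm
The remainder in Theorem \ref{tweyl} cannot be replaced by $o(h^{-2})$. Take $A=0$, $v_-=0$ and $v_+\in C_0^\infty$ with $v_+=|x|^2-m$ for $|x|^2\le m$. In this ball, \eqref{scalar} is a harmonic oscillator. Let $\mu\in[m/4,m/2]$ solve $\mu\sqrt{\mu+m}=(2l+3)h$ with $l\in\mathbb N$. Truncated Hermite functions give a space of dimension $(l+1)(l+2)\asymp h^{-2}$ on which $H-\mu=O(h^\infty)$. So $\xi$ increases by at least $ch^{-2}$ on an interval of length $O(h^\infty)$.
\end{rem}

\begin{rem}\label{rmatrix}\rm
Some assumption on the matrix structure of $V$ is needed in Theorem \ref{trep}(ii). Let $\gamma_5=\left(\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right)$ and $V=\chi\,(I_4+\gamma_5)$, where $\chi\in C_0^\infty$ is real and equals $1$ on a ball. On this ball the symbol of $H$ has the eigenvalue $1+((|p|-1)^2+m^2)^{1/2}$, which attains its minimum $E=m+1$ on a sphere. Let $f\in C_0^\infty(]E-\rho,E+\rho[;[0,1])$ equal $1$ on the middle half of this interval. The semi-classical functional calculus gives
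\[
\lim_{h\to0}h^3\jp{\xi',f}\ge c\rho^{1/2}-C\rho .
\]
For small $\rho$ this is incompatible with \eqref{count} and \eqref{reploc}, which together bound the limit by $C\rho$.
\end{rem}

\appendix
\section{The resolvent on the diagonal}

We prove Proposition \ref{pkey}. Lemma \ref{lrad} is a version of the classical multiplier estimates for the radiation condition (see Ikebe-Sait\=o \cite{IS} and Perthame-Vega \cite{PV}). The exponent $3/2$ comes from using it twice, in the bilinear estimate of Lemma \ref{lbil}.

\subsection*{Reduction to a second order operator}
Let $P'=\alpha\cdot(D-A)+\diag(b,a)$. Since $\inf q>0$, the elliptic operators $P$ and $P'$ are invertible on the whole Sobolev scale. We have $P^{-1}=P'L^{-1}$, where
\[
L=PP'=(D-A)^2-k^2+Z,\qquad k=\sqrt a\sqrt b,\qquad
Z=-\begin{pmatrix}\sigma\cdot B&i\sigma\cdot\nabla a\\ i\sigma\cdot\nabla b&\sigma\cdot B\end{pmatrix}.
\]
The square roots are the principal ones, so $|k|=\kappa$ and $\gamma:=\Im k>0$. The concavity of the sine on $[0,\pi]$ gives $q/|a|+q/|b|\le2\gamma/\kappa$, and in particular $q\le\gamma$. Now $\p^\nu k/k$ is a linear combination of products of factors $\p^\mu a/a$ and $\p^\mu b/b$. So \eqref{hyp} implies
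\begin{equation}\label{symb}
|\p^\nu(\nabla k,B,Z)|\le C_\nu(\kappa/\tau)^{|\nu|+1}\gamma .
\end{equation}

We move $x_0$ to the origin and dilate by $\kappa_0=\kappa(x_0)$. This divides $a,b,A,k,q$ by $\kappa_0$ and $G$ by $\kappa_0^2$, and it preserves \eqref{symb}. Until the last step we may thus assume $|k_0|=1$, where $k_0=k(0)$. Put $\gamma_0=\gamma(0)$, $r=|x|$, $\hat x=x/r$, and $s=c\tau$ with $c$ small. In the ball $r\le s$ we have
\[
\kappa\asymp1,\qquad\gamma\asymp\gamma_0,\qquad q\asymp q(0),\qquad|k-k_0|\lesssim\gamma_0r/\tau .
\]
After a compactly supported change of gauge, $A(x)=\int_0^1tB(tx)\,dt\times x$ in this ball. There
\begin{equation}\label{gauge}
x\cdot A=0,\qquad A(0)=0,\qquad\dv A(0)=0,\qquad|\p^\nu A|\lesssim\gamma_0\tau^{-|\nu|}\quad(\nu\neq0).
\end{equation}

\subsection*{Radiation estimates}
Let $\nabla_A=\nabla-iA$ and
\[
N=\hat x\cdot\nabla_A+\frac1r,\qquad T=\nabla_A-\hat x(\hat x\cdot\nabla_A),\qquad X=N-ik .
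\]
The operator $N$ is skew-symmetric, and
\begin{equation}\label{NT}
(D-A)^2=-N^2+T^*T,\qquad TN=NT+\frac1rT+O(|B|),
\end{equation}
where the last term is a multiplication operator. The weight $\vartheta(r)=1-(1+r)^{-1/2}$ is concave, so $\vartheta'\le\vartheta/r$. Define
\begin{align*}
\|u\|_{(0)}^2&=\int(\vartheta'+\gamma)\kappa^2|u|^2+\gamma|\nabla_Au|^2,\\
\|u\|_{(1)}^2&=\int(\vartheta'+\gamma\vartheta)|Xu|^2+\Big(\frac\vartheta r+\gamma\vartheta\Big)|Tu|^2+\vartheta'\frac{|u|^2}{r^2}.
\end{align*}
Note that $\|u\|_{(1)}$ controls $\nabla_Au$ and $u/r$ in $L^2$ of any fixed ball.

\begin{lem}\label{lrad}
Let $\tau\ge\tau_0$, $u\in H^2$, $f=Lu$ and $f_1\in C_0^\infty(\R^3\setminus\{0\})$. Then
\begin{align}
\|u\|_{(0)}^2+\|u\|_{(1)}^2&\lesssim\int\frac{|f|^2}{\vartheta'},\label{lap}\\
\|u\|_{(1)}^2&\lesssim\tau^{-2}\|u\|_{(0)}^2+\int(\vartheta'+\gamma)|f_1|^2+\int\frac{|f-2ikf_1|^2+|Xf_1|^2+|Tf_1|^2}{\vartheta'} .\label{rad}
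\end{align}
\end{lem}
\begin{proof}
The integrations by parts below are valid for $u\in C_0^\infty(\R^3)$, and they extend to $H^2$ by Hardy's inequality. Put $\varphi=Xu+f_1$. By \eqref{NT},
\begin{align*}
(N+ik)\varphi&=T^*Tu+(Z-i\p_rk)u+Xf_1-(f-2ikf_1),\\
T\varphi&=(N-ik+r^{-1})Tu+O(|B|+|\nabla k|)u+Tf_1 .
\end{align*}
Take the real part of the scalar product of the first equation with $\vartheta\varphi$, and insert the second equation. Since $\Re\jp{Nv,\vartheta v}=-\frac12\int\vartheta'|v|^2$, we obtain from \eqref{symb}
\begin{multline*}
\int\Big(\frac{\vartheta'}2+\gamma\vartheta\Big)|\varphi|^2+\Big(\frac\vartheta r-\frac{\vartheta'}2+\gamma\vartheta\Big)|Tu|^2\\
\le\frac C\tau\int\vartheta\gamma\kappa|u|(|\varphi|+|Tu|)+\int(|f-2ikf_1|+|Xf_1|)|\varphi|+|Tf_1||Tu| .
\end{multline*}
The Cauchy-Schwarz inequality now gives the bound \eqref{rad} for the first two terms of $\|u\|_{(1)}^2$. For the third term, $\gamma>0$ implies $\p_r|ru|\le r|Xu|$. Since $\vartheta'$ decreases, Hardy's inequality on each ray gives $\int\vartheta'r^{-2}|u|^2\le4\int\vartheta'|Xu|^2$. This proves \eqref{rad}.

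Next take the imaginary part of $\jp{Lu,(2-\vartheta)ku}$. Using $\hat x\cdot\nabla_Au=Xu+iku-u/r$, we find
\begin{multline*}
\int(2-\vartheta)\gamma\big(|\nabla_Au|^2+\kappa^2|u|^2\big)+\int\vartheta'\Big(\kappa^2+\frac\gamma r\Big)|u|^2\\
\le\int\vartheta'\kappa|Xu||u|+2\int\kappa|f||u|+\frac C\tau\int\gamma\big(|\nabla_Au|^2+\kappa^2|u|^2\big).
\end{multline*}
Hence $\|u\|_{(0)}^2\lesssim\|u\|_{(1)}^2+\int|f|^2/\vartheta'$. Together with \eqref{rad} for $f_1=0$, this gives \eqref{lap} when $\tau_0$ is large.
\end{proof}

We shall use the bilinear pairing $\int u\cdot v$. The transpose $L^t$ is obtained by replacing $A$ by $-A$ and $Z$ by $Z^t$, so Lemma \ref{lrad} applies to it. When $N$, $T$, $X$ and the two norms are applied to solutions or sources of $L^t$, the sign of $A$ is reversed. With this convention,
\begin{equation}\label{leib}
\dv(\hat x\,u\cdot v)=Nu\cdot v+u\cdot Nv=2ik\,u\cdot v+Xu\cdot v+u\cdot Xv .
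\end{equation}

\subsection*{Outgoing sources}
A smooth function $f$ supported in $1\le r\le s$ is called \emph{outgoing} if
\[
|\p^\nu(e^{-ik_0r}f)|\le C_\nu\,\tau^{-1}(1+\gamma_0r)\,r^{-1-|\nu|}\qquad\text{for all }\nu .
\]
Put $X_0=N-ik_0$. If $f$ is outgoing, then so are $f/k$ and $rX_0f$. Since $|A|+|k-k_0|\lesssim\gamma_0$ on its support, we also have
\begin{equation}\label{out}
|f|+r|Xf|+r|Tf|\lesssim(\tau r)^{-1}e^{-\gamma_0r/2}.
\end{equation}
Apply Lemma \ref{lrad} with $f_1=f/(2ik)$. As $\vartheta'\asymp r^{-3/2}$ for $r\ge1$, we get
\begin{equation}\label{norms}
\|L^{-1}f\|_{(0)}\lesssim\tau^{1/4},\qquad\|L^{-1}f\|_{(1)}\lesssim\tau^{-3/4}.
\end{equation}

\begin{lem}\label{lbil}
If $f$ and $\tilde f$ are outgoing, then $\int\tilde f\cdot L^{-1}f=O(\tau^{-3/2})$.
\end{lem}
\begin{proof}
Let $u=L^{-1}f$ and $v=(L^t)^{-1}\tilde f$. Both satisfy \eqref{norms}. Let $\zeta(r)$ be smooth, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. We compute
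\[
\mathcal J=\int\zeta\,(Lu\cdot Nv+Nu\cdot L^tv)
\]
in two ways. First, \eqref{NT}, \eqref{leib} and integration by parts give
\begin{align*}
\mathcal J={}&\int\zeta\Big(\frac2r\,Tu\cdot Tv+2k(\p_rk)\,u\cdot v-(\p_rZ)u\cdot v+O(|B|)\big(|Tu||v|+|u||Tv|\big)\Big)\\
&+\int\zeta'\big(Nu\cdot Nv-Tu\cdot Tv+(k^2-Z)u\cdot v\big).
\end{align*}
By \eqref{leib} again,
\[
\int2\zeta k(\p_rk)\,u\cdot v=i\int\p_r(\zeta\p_rk)\,u\cdot v+i\int\zeta(\p_rk)(Xu\cdot v+u\cdot Xv).
\]
We have $\vartheta\gtrsim1$ on the support of $\zeta$, and $\zeta'$ is supported in the unit ball. So \eqref{symb} and \eqref{norms} yield
\[
|\mathcal J|\lesssim\big(\|u\|_{(1)}+\tau^{-1}\|u\|_{(0)}\big)\big(\|v\|_{(1)}+\tau^{-1}\|v\|_{(0)}\big)\lesssim\tau^{-3/2}.
\]

Secondly, $\zeta=1$ on the supports of $f$ and $\tilde f$, and $\int f\cdot v=\int u\cdot\tilde f$. Hence
\[
\mathcal J=-\int(Nf\cdot v+u\cdot N\tilde f)=-2ik_0\int u\cdot\tilde f-\int X_0f\cdot v-\int u\cdot X_0\tilde f .
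\]
Put $f_2=X_0f/(2ik)$. Since $rf_2$ is outgoing, $|f_2|+r|Xf_2|\lesssim\tau^{-1}r^{-2}$. By \eqref{leib},
\[
\Big|\int X_0f\cdot v\Big|=\Big|\int Xf_2\cdot v+f_2\cdot Xv\Big|
\lesssim\Big(\int\frac{|f_2|^2+r^2|Xf_2|^2}{\vartheta'}\Big)^{1/2}\|v\|_{(1)}\lesssim\tau^{-3/2}.
\]
The term $\int u\cdot X_0\tilde f$ is estimated in the same way.
\end{proof}

\subsection*{Proof of Proposition \ref{pkey}}
Let $g=e^{ik_0r}/(4\pi r)$. Let $\chi$ be a radial cut-off on the scale $s$, equal to $1$ for $r\le s/2$ and to $0$ for $r\ge s$. Write
\[
L=-\Delta-k_0^2+2iA\cdot\nabla+E,\qquad E=i\dv A+A^2-(k^2-k_0^2)+Z .
\]
Since $A\cdot\nabla(\chi g)=0$, we have $L(\chi g)=\delta_0+f$ with $f=E\chi g-[\Delta,\chi]g$. These are matrix identities, and the preceding lemmas will be applied to rows and columns. With $u=L^{-1}f\in H^2$,
\begin{equation}\label{G}
G=P'(\chi g)-P'u,\qquad G^0=\big(\alpha\cdot D+\diag(b(0),a(0))\big)g .
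\end{equation}
Near $0$, the difference $P'(\chi g)-G^0$ is an odd function plus $O(r)$, so its mean value is $0$. Let $u_0=u(0)$, and let $u_j$ be the mean value of $\p_ju$ at $0$, which exists by the next step. Then
\begin{equation}\label{mean}
-\mathfrak m=-i\sum_{j=1}^3\alpha_ju_j+\diag(b(0),a(0))\,u_0 .
\end{equation}

$\bullet$ \emph{A formula for $u_0,\dots,u_3$.} The equation $Lu=f$ gives
\[
\chi u=g*(\chi f)-g*\big(\chi(2iA\cdot\nabla+E)u+[\Delta,\chi]u\big).
\]
The second convolution is $C^1$, because the function in parentheses is in $L^6$. In the first one, $f$ is the sum of $Z(0)/(4\pi r)$ and a bounded function. Put $g_0=g$ and $g_j=-\p_jg$. After an integration by parts we obtain, for $0\le j\le3$,
\begin{equation}\label{uj}
u_j=\mathrm{p.v.}\!\int g_j\chi f-\int\tilde f_j\,u,\qquad
\tilde f_j=-2i\dv(A\chi g_j)+\chi g_jE-[\Delta,\chi]g_j .
\end{equation}

$\bullet$ \emph{The second integral in \eqref{uj}.} With a fixed radial cut-off, split $f=f^{in}+f^{out}$ and $\tilde f_j=\tilde f^{in}+\tilde f^{out}$, the inner parts being supported in $r\le2$ and the outer parts in $r\geq1$. By \eqref{symb} and \eqref{gauge},
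\[
|\p^\nu E|+|\p^\nu A|\lesssim\tau^{-1}\gamma_0r^{1-|\nu|}\qquad(1\le r\le s).
\]
Hence $f^{out}$ and $\tilde f^{out}$ are outgoing. Moreover $|f^{in}|\lesssim\tau^{-1}r^{-1}$ and $|\tilde f^{in}|\lesssim\tau^{-1}r^{-2}$. So \eqref{lap} and \eqref{norms} give $\|u\|_{(1)}\lesssim\tau^{-3/4}$, and
\[
\Big|\int\tilde f^{in}u\Big|\lesssim\tau^{-1}\|u/r\|_{L^2(r\le2)}\lesssim\tau^{-7/4}.
\]
By transposition and \eqref{norms} for $L^t$, we also have $\int\tilde f^{out}L^{-1}f^{in}=O(\tau^{-7/4})$. Lemma \ref{lbil} bounds the remaining term. Thus $\int\tilde f_ju=O(\tau^{-3/2})$.

$\bullet$ \emph{The first integral in \eqref{uj}.} Write $E=E_1+E_2$ with $E_1=Z(0)-x\cdot\nabla(k^2)(0)$. By \eqref{symb} and \eqref{gauge}, we have $|E_2|\lesssim\tau^{-2}r$ for $r\le2$ and $|\p^\nu E_2|\lesssim\tau^{-2}r^{2-|\nu|}$ for $1\le r\le s$. Consider
\[
g_j\chi f-g_jgE_1=g_j\big(\chi^2E_2g-(1-\chi^2)E_1g-\chi[\Delta,\chi]g\big).
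\]
For $r\le2$ this is $O(\tau^{-2}r^{-2})$. For $r\ge1$ it equals $r^{-2}e^{2ik_0r}y$, where $|\p_r^ly|\lesssim\tau^{-2}r^{2-l}$ for all $l$. Four integrations by parts in $r$ show that its integral is $O(\tau^{-2})$. The integral of $g_jgE_1$ is computed by parity and one integration by parts. We conclude that
\[
u_0=Z(0)\int g^2+O(\tau^{-3/2}),\qquad u_j=-\frac12\,\p_j(ab)(0)\int g^2+O(\tau^{-3/2}),\quad j=1,2,3 .
\]

$\bullet$ \emph{Proof of (a).} By \eqref{mean}, the explicit terms contribute to $-\mathfrak m$ the product of $\int g^2$ with the value at $0$ of
\[
\frac i2\,\alpha\cdot\nabla(ab)+\diag(b,a)Z=
\begin{pmatrix}-b\,\sigma\cdot B&\frac i2\sigma\cdot(a\nabla b-b\nabla a)\\[1mm]
-\frac i2\sigma\cdot(a\nabla b-b\nabla a)&-a\,\sigma\cdot B\end{pmatrix}.
\]
The product of this matrix with $I_4$, $\beta$ or $\alpha_j$ has trace zero. Let $n_0=|a(x_0)|+|b(x_0)|$, taken before the dilation, so that $2\kappa_0\le n_0\lesssim1$. We have shown that $|\tr(Y\mathfrak m)|\lesssim|Y|(n_0/\kappa_0)\tau^{-3/2}$ for $Y\in\cE$. Undoing the dilation multiplies $\mathfrak m$ by $\kappa_0^2$, which gives (a).

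$\bullet$ \emph{Proof of (b).} Constants may now depend on $\tau$. Since $P'u=P^{-1}f$,
\[
\int q|P'u|^2\le|\jp{f,P'u}|\le\|f\|_{L^2}\|P'u\|_{L^2(r\le s)}\lesssim n_0/\kappa_0 .
\]
Undoing the dilation multiplies the left side by $\kappa_0^2$, so it becomes $O(\kappa_0)$.

In the original variables, the term $P'(\chi g)$ in \eqref{G} is $O(r^{-2}+n_0r^{-1})$. It is supported in $r\le s/\kappa_0$, where $q\asymp q(x_0)\le\kappa_0$. Let $G^\flat$ be its restriction to $r<1$. Then $\|q^{1/2}G^\flat\|_{L^{4/3}}\lesssim\kappa_0^{1/2}$. For the rest of this term, we use $q(x_0)n_0\le2\kappa_0^2$ to get
\[
\int_{r\geq1}q|P'(\chi g)|^2\lesssim q(x_0)\big(1+n_0^2/\kappa_0\big)\lesssim\kappa_0 .
\]
So $G^\sharp=G-G^\flat$ satisfies the bound in (b). \hfill$\square$

\end{document}
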